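\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\setA}{\mathscr{A}}
\newcommand{\setC}{\mathscr{C}}
\newcommand{\setE}{\mathscr{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{Solving Entropy Games and\\ Non-Negative Matrix Multiplication Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asarin, Cervelle, Degorre, Dima, Horn and Kozyakin placed entropy games in $\mathsf{NP}\cap\mathsf{coNP}$, together with matrix multiplication games (MMGs) whose matrices are non-negative and have independently chosen rows. We improve their theorem in two directions. First, using the recent hidden vector algorithm of OpenAI, we solve these games exactly in deterministic polynomial time, for all initial states and with binary weights. Second, we drop the independence of rows and prove that the value of every MMG with finitely many non-negative rational matrices can be computed to any precision. This was known under a strict positivity assumption, and it is false for matrices with signs. The proof shows that any strategy of the minimizing player can be imitated on a bounded time scale.
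\end{abstract}

\section{Introduction}

In 2015, Asarin et al.~\cite{ACDDHK} proposed two kinds of games about growth rates. In an \emph{entropy game} (EG), Despot and Tribune act on a finite arena, and respectively minimize and maximize the growth rate of the number of paths left open to a non-deterministic People. In a \emph{matrix multiplication game} (MMG), Adam and Eve take turns appending matrices to a product, and respectively minimize and maximize its growth rate. EGs correspond to MMGs over \emph{independent row uncertainty} (IRU) sets of non-negative matrices. The main result of \cite{ACDDHK} is that these MMGs have constant optimal strategies, and that comparing their value with a rational number is in $\mathsf{NP}\cap\mathsf{coNP}$.

Polynomial algorithms were later found for subclasses. Akian, Gaubert, Grand-Cl\'ement and Guillaud~\cite{AGGG} introduced a finer model with a prescribed initial state, and solved it when Despot has a choice in a fixed number of states. Allamigeon, Gaubert, Katz and Skomra~\cite{AGKS} solved unweighted games of fixed rank, and recorded the general case as open.

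Our first result (Theorem~\ref{T:P}) settles this problem. Exact values, and strategies optimal from all initial states at once, can be found in polynomial time. This holds for binary weights, and even for row sets given by linear inequalities. The algorithm relies on a recent theorem of OpenAI~\cite{OpenAI}, in the form presented by Fearnley~\cite{Fearnley}, which yields approximate fixed points of contractions in the sup-norm. We apply it to a discounted operator of the kind studied in \cite{AGGG}. Our part is to show that a discount with polynomially many bits suffices, and that an approximate fixed point then reveals exactly optimal strategies.

Our second result (Theorem~\ref{T:comp}) removes the IRU hypothesis, and does not depend on \cite{OpenAI,Fearnley}. Without this hypothesis, exact comparison with a threshold is undecidable, and for matrices with signs the value cannot even be approximated~\cite{ACDDHK}. Asarin et al.\ conjectured that the matrix games without independent rows, which arise from imperfect information, would be non-computable as well. Akian, Gaubert, Marchesini and Morris~\cite{AGMM} showed that the value can be approximated under a strict positivity assumption. We prove that non-negativity alone is enough: the finite-horizon values converge at a computable rate. The closest result allowing arbitrary zero patterns that we know of is the approximate comparison of distance automata by Colcombet and Daviaud~\cite{CD}, which concerns one player and tropical matrices.

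Section~\ref{S:prelim} collects the known facts we use, and Section~\ref{S:games} defines the games. The two technical theorems are proved in Sections~\ref{S:saddle} and~\ref{S:shrink}. Section~\ref{S:solve} deduces the main results and shows their limits, and Section~\ref{S:concl} lists what remains open. All lemmas are proved in the Appendix.

\section{Preliminaries}\label{S:prelim}

\subsection{Non-Negative Matrices}

Inequalities, minima, maxima, exponentials and logarithms of vectors are taken coordinatewise, and $\log$ is in base $2$. The all-ones vector is $\1$. For a non-negative matrix $B$, the norm $\|B\|$ is the sum of its entries. If $B$ is square with spectral radius $\rho(B)$, and $x>0$, then \cite[Corollary~8.1.29]{HJ}
\begin{equation}\label{E:CW}
Bx\le\alpha x\ \Rightarrow\ \rho(B)\le\alpha,\qquad
Bx\ge\alpha x\ \Rightarrow\ \rho(B)\ge\alpha .
\end{equation}
The graph of $B$ has an edge $i\to j$ whenever $B_{ij}>0$. The growth rate
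\[
\gamma_i(B)=\limsup_{k\to\infty}\,(B^k\1)_i^{1/k}
\]
is the spectral radius of the restriction of $B$ to the indices reachable from $i$, including $i$. Hence it is an eigenvalue of $B$, and $\gamma_i(B+I)=\gamma_i(B)+1$.

The \emph{IRU-set} with row sets $\setC_1,\dots,\setC_n$ consists of all matrices whose $i$-th row lies in $\setC_i$ for each $i$. Convex hulls of IRU-sets are IRU-sets, and so are their right multiples by a fixed matrix~\cite{ACDDHK}. By \cite[Theorem~2 and Corollary~1]{NP}, a compact IRU-set $\setC$ of non-negative square matrices satisfies
\begin{equation}\label{E:JSR}
\limsup_{k\to\infty}\|C_1\cdots C_k\|^{1/k}\le\max_{C\in\setC}\rho(C)
\quad\text{for all }C_1,C_2,\ldots\in\conv(\setC).
\end{equation}

\subsection{Hidden Vectors and Contractions}

The following theorem comes from two recent preprints. We state it in Fearnley's formulation.

\begin{theorem}[{\cite{OpenAI}; see \cite[Sections~2--3]{Fearnley}}]\label{T:hidden}
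Let $h\in\{1,\dots,N\}^n$ be an unknown vector with even coordinates. An oracle answers each query $x\in\{1,\dots,N\}^n$ with $n$ signs. Whenever $|x_i-h_i|=\|x-h\|_\infty$, the $i$-th sign is $+$ if $x_i\le h_i$ and $-$ otherwise; the other signs are arbitrary. Then $h$ can be found deterministically in time polynomial in $n$ and $\log N$.
\end{theorem}

Contractions reduce to this problem \cite[Section~4]{Fearnley}; see also \cite{CLY}. Our map takes irrational values, so we need a version of the reduction that tolerates evaluation errors.

\begin{lemma}\label{L:fix}
Let $R\ge1$ and $0<\kappa,\eta<1$ be rational, and let $f:[0,R]^n\to[0,R]^n$ be $(1-\kappa)$-Lipschitz for $\|\cdot\|_\infty$. Suppose that $f$ can be evaluated at rational points, to any requested number of bits, in polynomial time. Then a rational $y\in[0,R]^n$ with $\|f(y)-y\|_\infty\le\eta$ can be found in polynomial time, with $R,\kappa,\eta$ written in binary.
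\end{lemma}

\section{The Games}\label{S:games}

\subsection{Matrix Multiplication Games}

Adam owns a set $\setA$ of non-negative $(n\times m)$-matrices, and Eve owns a set $\setE$ of non-negative $(m\times n)$-matrices. At turn $k$, Adam picks $A_k\in\setA$ and then Eve picks $E_k\in\setE$, each knowing all previous moves. Adam pays
\[
\limsup_{k\to\infty}\|A_1E_1\cdots A_kE_k\|^{1/k}.
\]
In the game \emph{from state $i$} he pays $\limsup_k(A_1E_1\cdots A_kE_k\1)_i^{1/k}$ instead. The first payoff is the maximum over $i$ of the second. A game is \emph{determined}, with \emph{value} $V$, if each player can guarantee $V$ up to an arbitrarily small error.

For finite sets, the value in horizon $k$ is
\[
V^{(k)}=\min_{A_1}\max_{E_1}\cdots\min_{A_k}\max_{E_k}\|A_1E_1\cdots A_kE_k\| .
\]
The next lemma is known in much greater generality~\cite{AGM}. It gives upper bounds converging to the value, but does not say when they are close to it.

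\begin{lemma}\label{L:value}
An MMG with finite sets is determined, and its value is $V=\inf_{k\ge1}(V^{(k)})^{1/k}$.
\end{lemma}

\subsection{Entropy Games}\label{SS:EG}

An arena is a finite bipartite graph with $n$ states of Despot and $m$ states of Tribune. Each edge carries an action and a positive rational weight (equal to $1$ in the unweighted game), and each state has an outgoing edge. The owner of the current state picks an available action, and People follows any edge carrying it. The weight of a history is the product of the weights of its edges. Given strategies of both players, Despot pays the upper limit of the $k$-th root of the total weight of compatible histories of $k$ turns. The initial state is either chosen by People~\cite{ACDDHK} or prescribed~\cite{AGGG}.

An action at a state defines a row of weights, so an arena defines two finite IRU-sets $\setA$ and $\setE$. We recall from \cite{ACDDHK} how the two games are related. Fix both strategies, and form the row vector of total weights of the histories of a given length, sorted by last state. A move of Despot multiplies this vector by a matrix whose $j$-th row is the weighted average of the rows he selects after the histories ending in $j$. This matrix lies in $\conv(\setA)$, and is a fixed element of $\setA$ if he plays positionally. The same holds for Tribune. Consequently, a constant strategy in $\setA$ or $\setE$ that guarantees some payoff in the MMG on $\conv(\setA),\conv(\setE)$ gives a positional strategy with the same guarantee in the EG.

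\section{Computing a Saddle Point for IRU-Sets}\label{S:saddle}

In this section $\setA$ and $\setE$ are finite IRU-sets. Their entries are non-negative fractions with numerators and denominators at most $2^L$. We access a row set only by asking for a row $a$ that minimizes (for Adam) or maximizes (for Eve) the product $ax$, for a rational $x\ge0$. This takes polynomial time for an explicit list, and also for the vertex set of a polytope given by rational inequalities.

\begin{theorem}\label{T:saddle}
In time polynomial in $n,m,L$ one can compute $A_0\in\setA$ and $E_0\in\setE$ such that
\begin{equation}\label{E:saddle}
\gamma_i(A_0E)\le\gamma_i(A_0E_0)\le\gamma_i(AE_0)\qquad\text{for all }i,\ A\in\setA,\ E\in\setE .
\end{equation}
\end{theorem}

Put $\omega=2L+n+m+1$. All matrices $A$, $E$ and $AE+I$ have row sums at most $2^\omega$ and non-zero entries at least $2^{-\omega}$. The dynamic programming operator of the game is
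\[
F(x)=\min_{A\in\setA}A\Big(\max_{E\in\setE}Ex\Big).
\]

We need two lemmas. The first is a local form of \eqref{E:CW}. If the ratios $(Bx)_j/x_j$ are tied to the sizes of the coordinates $x_j$, then a single vector estimates all the growth rates $\gamma_i(B)$, with no irreducibility assumption.

\begin{lemma}\label{L:local}
Let $B\ge0$ be an $(n\times n)$-matrix with row sums at most $2^\omega$ and non-zero entries at least $2^{-\omega}$. Let $0<\delta\le1$, $H\ge2\omega+1$, $y\in[0,\omega/\delta]^n$ and $x=2^y$.
\begin{enumerate}
\item[\rm(i)] If $(Bx)_j\le2^{\delta(y_j+1)}x_j$ for all $j$, then $\gamma_i(B)\le2^{\delta(y_i+nH)}$ for all $i$.
\item[\rm(ii)] If $(Bx)_j\ge2^{\delta(y_j-1)}x_j$ for all $j$, then $\gamma_i(B)\ge2^{\delta(y_i-nH)}-2^{\omega-H}$ for all $i$.
\end{enumerate}
\end{lemma}

Our $\delta$ will be exponentially small, so $x$ will have exponentially many digits. The second lemma lets us avoid writing it down.

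\begin{lemma}\label{L:eval}
Let $y$ and $\eta>0$ be rational, and let $x=2^y$. In time polynomial in $n,m,L$ and the sizes of $y$ and $\eta$, one can compute $\log(F(x)+x)$ up to an error $\eta$, and find $A_0\in\setA$, $E_0\in\setE$ with
\[
A_0Ex\le2^{\eta}F(x)\quad\text{and}\quad AE_0x\ge2^{-\eta}F(x)\qquad\text{for all }A\in\setA,\ E\in\setE .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:saddle}]
As in \cite{AGGG,AGKS}, exactness comes from root separation. Distinct real roots of a non-zero integer polynomial of degree $d$, with coefficients bounded by $S$, differ by at least $(2dS)^{-O(d)}$~\cite{Rump}. Any two numbers of the form $\gamma_i(AE+I)$ are roots of the product of two characteristic polynomials. After clearing denominators, its coefficients have polynomially many bits. So we can compute a polynomially bounded integer $s$ such that any two of these numbers are equal or differ by more than $2^{-s}$. Put
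\[
H=s+2\omega+2,\qquad \delta=\frac{2^{-H}}{nH},\qquad g(y)=\log\big(F(2^y)+2^y\big).
\]

The map $g$ is monotone and commutes with the addition of multiples of $\1$, so it is non-expansive for $\|\cdot\|_\infty$. Moreover $y\le g(y)\le(\omega+\max_jy_j)\1$. Thus $f=g/(1+\delta)$ maps $[0,\omega/\delta]^n$ to itself and is $(1-\delta/2)$-Lipschitz. By Lemmas~\ref{L:fix} and~\ref{L:eval}, we find in polynomial time a point $y$ of this cube with $\|f(y)-y\|_\infty\le\delta/4$. Then
\[
\|g(y)-(1+\delta)y\|_\infty\le\delta/2 .
\]

Let $A_0,E_0$ be given by Lemma~\ref{L:eval} for this $y$ and $\eta=\delta/2$. For all $A$ and $E$, the matrix $A_0E+I$ satisfies the hypothesis of Lemma~\ref{L:local}(i), and $AE_0+I$ satisfies that of (ii). Since $2^t-2^{-t}\le2t$ on $[0,1]$, we get
\[
\gamma_i(A_0E+I)-\gamma_i(AE_0+I)\le2^\omega\big(2^{\delta nH}-2^{-\delta nH}\big)+2^{\omega-H}\le3\cdot2^{\omega-H}<2^{-s}.
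\]
By the choice of $s$, the left-hand side is at most $0$. Hence $\gamma_i(A_0E)\le\gamma_i(AE_0)$ for all $i,A,E$. Taking $A=A_0$, and then $E=E_0$, gives \eqref{E:saddle}.
\end{proof}

\section{Shrinking Theorem for Strategies}\label{S:shrink}

Now let $\setA$ and $\setE$ be arbitrary finite sets of non-negative matrices. A good strategy of Adam might take an enormous time to pay off. We show that he can run it on any smaller time scale, with a loss that does not depend on the original scale.

A turn is a \emph{letter} $(A,E)\in\Gamma=\setA\times\setE$, with matrix $AE$. For a word $w\in\Gamma^*$, let $M(w)$ be the product of the matrices of its letters. A strategy of Adam is a map $\sigma:\Gamma^*\to\setA$. Its \emph{residual} after a word $u$ is the strategy $w\mapsto\sigma(uw)$.

In this section we assume that the non-zero entries of the matrices $AE$ are at least $1$, and we fix $b\ge\max(n,2)$ with $\|AE\|\le b$ for all letters. Put $P(w)=\log_bM(w)$ entrywise. The \emph{support} of $w$ is the set of positions where $P(w)$ is finite. The finite entries lie in $[0,|w|]$, and
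\begin{equation}\label{E:trop}
\max_l\big(P(u)_{il}+P(w)_{lj}\big)\le P(uw)_{ij}\le\max_l\big(P(u)_{il}+P(w)_{lj}\big)+1 .
\end{equation}
For $R\subseteq\{1,\dots,n\}$, let $R\cdot w$ be the set of $j$ such that $M(w)_{ij}>0$ for some $i\in R$.

Supports will be controlled by a deterministic automaton. If $U$ is a set of its states, a \emph{$U$-word from $q$} is a word whose run from $q$ reads every letter in a state of $U$. The last state is unrestricted. The next lemma is a variant of Colcombet's deterministic factorization theorem~\cite{Col}.

\begin{lemma}\label{L:aut}
There is a complete deterministic automaton over $\Gamma$, with a set $Q$ of $2^{n^2(2^n+1)}$ states, such that every non-empty $U\subseteq Q$ contains a state $v$ with the following property. If $u$ and $w$ are $U$-words leading from $v$ to $v$, and $u$ is non-empty, then $R\cdot uw=R\cdot u$ for all $R$.
\end{lemma}

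Let $w,w'$ be two words read from the same state. We call $w$ a \emph{$(\theta,\delta)$-copy} of the \emph{original} $w'$ if they end in the same state, have the same support, and
\[
\big|\,|w|-\theta|w'|\,\big|\le\delta,\qquad P(w)_{ij}\le\theta P(w')_{ij}+\delta\quad\text{on the support.}
\]
Two rules follow from \eqref{E:trop} and from $\theta P(w')_{ij}\le\theta|w'|\le|w|+\delta$.
\begin{itemize}
\item[(C1)] A $(\theta,\delta_1)$-copy followed by a $(\theta,\delta_2)$-copy is a $(\theta,\delta_1+\delta_2+1)$-copy of the concatenated originals.
\item[(C2)] For $0<\theta'\le\theta$, a $(\theta,\delta)$-copy $w$ is a $\big(\theta',\,\delta+(1-\theta'/\theta)(|w|+\delta)\big)$-copy of the same original.
\end{itemize}

\begin{theorem}\label{T:shrink}
For every $U\subseteq Q$ and $0<\eps\le1$ there is a number $C_U(\eps)\ge1$ with the following property. For every state $q$, every $\theta\in(0,1]$ and every strategy $\sigma$, there is a strategy $\sigma'$ such that each $U$-word $w$ from $q$ compatible with $\sigma'$ is a $\big(\theta,\eps|w|+C_U(\eps)\big)$-copy of some $U$-word from $q$ compatible with $\sigma$. Moreover $\ln C_U(\eps)\le c_0(n)\,\eps^{-n^2-1}$ for a computable function $c_0$.
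\end{theorem}

The point is that $C_U(\eps)$ does not depend on $\theta$. The proof is by induction on $|U|$, and we first prepare the induction step. Fix $U\neq\emptyset$, a state $v$ given by Lemma~\ref{L:aut}, and $0<\eps\le1/32$. Assume the theorem for $U\setminus\{v\}$, and put $C_0=C_{U\setminus\{v\}}(\eps)$.

A \emph{loop} is a $U$-word, possibly empty, from $v$ to $v$. A set $R$ is \emph{stable} if $R\cdot w=R$ for all loops $w$. By Lemma~\ref{L:aut}, $R\cdot u$ is stable for every set $R$ and every non-empty loop $u$.

A loop $w$ is \emph{settled} if $w=fe$ for non-empty loops $f,e$ with $|e|\le\eps|w|$. A \emph{partial block} is a $U$-word from $v$ with no settled proper prefix, and a \emph{block} is a settled partial block. Blocks have length at least $1/\eps$. Every $U$-word from $v$ splits uniquely into blocks followed by a partial block that is not a block, and Adam can recognize the cuts as they occur.

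A play may contain many short blocks, so we cannot afford an additive error for each. The first lemma removes this error, at the price of shrinking short blocks less than requested.

\begin{lemma}\label{L:block}
There is $C_1\ge C_0$, with $\ln C_1\le2\ln C_0+c_1(n)\eps^{-n^2-1}$ for a computable $c_1$, such that for all $\theta\in(0,1]$ and $\sigma$ some strategy $\sigma'$ has the following property. Each partial block $w$ compatible with $\sigma'$ is a $(\theta_w,7\eps|w|)$-copy of a $U$-word $w'$ from $v$ compatible with $\sigma$, where $\theta_w\in[\theta,1]$, and $\theta_w=\theta$ if $|w|\ge C_1$. In all cases, $w$ is also a $(\theta,7\eps|w|+2C_1)$-copy of $w'$.
\end{lemma}

For non-empty sets $R,R'$ with $R'\subseteq R\cdot w$, define
\[
z_{R,R'}(w)=\min_{j\in R'}\max_{i\in R}P(w)_{ij}\ \in[0,|w|].
\]
By \eqref{E:trop}, whenever the right-hand side is defined,
\begin{equation}\label{E:super}
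z_{R,R''}(uw)\ge z_{R,R'}(u)+z_{R',R''}(w).
\end{equation}
If $w$ is a $(\theta,\delta)$-copy of $w'$, then $z_{R,R'}(w)\le\theta z_{R,R'}(w')+\delta$. For a loop $w$, let $Z(w)$ be the vector with coordinates $|w|$, $-|w|$, and $z_{R,R}(w)$ for all non-empty stable $R$.

The second lemma says that Adam can keep the sum of these vectors close to what $\sigma$ allows. Its proof uses the nearest-point rule from Blackwell's approachability theorem~\cite{Blackwell}.

\begin{lemma}\label{L:approach}
For all $\theta\in(0,1]$ and $\sigma$, some strategy $\sigma'$ has the following property. Let $sg$ be compatible with $\sigma'$, where $s=w_1\cdots w_K$ is a product of $K\ge0$ blocks and $g$ is a partial block. Then there are a loop $s'$ and a $U$-word $g'$ from $v$ such that $s'g'$ is compatible with $\sigma$, the word $g$ is a $(\theta,7\eps|g|+2C_1)$-copy of $g'$, and
\begin{equation}\label{E:approach}
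\sum_{k=1}^KZ(w_k)\le\theta Z(s')+2^n\big(8\eps|s|+2C_1/\eps\big)\1 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:shrink}]
The only $\emptyset$-word is the empty one, so we can take $C_\emptyset=1$. For the induction step, keep the notation above and put $\ell=C_1/\eps^2$. We construct $\sigma'$ with error at most
\begin{equation}\label{E:goal}
2^{n+4}(\eps|w|+\ell).
\end{equation}
Then we can set $C_U(2^{n+4}\eps)=2^{n+4}\ell$. The bound on $\ln C_U$ follows from the bound on $\ln C_1$, since there are at most $|Q|$ induction steps.

\emph{The strategy.} Adam cuts the play into parts and fixes an original for each completed part. He plays the next part using the residual of $\sigma$ after the concatenation of these originals. The first part $h$ lasts until the automaton reaches $v$, and is played by the induction hypothesis. The second part is a single block $g_0$, played by Lemma~\ref{L:block}. Each further part is a \emph{phase}, played by Lemma~\ref{L:approach}. A phase ends at the first completion of a block at which its length is at least $\ell$. We write the $l$-th phase as $s_lg_l$, where $g_l$ is its last block, and take the word $s_l'g_l'$ of the lemma as its original.

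Let $w$ be a $U$-word from $q$ compatible with this strategy. If it stops before $g_0$ is completed, then \eqref{E:goal} follows from (C1). Otherwise write
\[
w=h\,g_0\,s_1g_1\cdots s_rg_r,\qquad w'=h'g_0'\,s_1'g_1'\cdots s_r'g_r',
\]
where $s_rg_r$ is the unfinished, possibly empty, last phase, and $g_r$ is a partial block that is not a block. The word $w'$ is a $U$-word compatible with $\sigma$, and it ends in the same state as $w$. All $|s_l|$ are less than $\ell$, and $r\le|w|/\ell+1$.

\emph{Supports and lengths.} Each set $R\cdot hg_0=R\cdot h'g_0'$ is stable, so the loops that follow leave it unchanged. Since $g_r$ and $g_r'$ have the same support, so do $w$ and $w'$.

Let $\Delta$ be the sum of the errors of the copies $h,g_0,\dots,g_r$ and of the error terms in \eqref{E:approach} for $s_1,\dots,s_r$. Using $C_0\le C_1\le C_1/\eps=\eps\ell$, we obtain
\[
\Delta\le2^n\big(8\eps|w|+5(r+1)\eps\ell\big)\le2^n(13\eps|w|+10\ell).
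\]
The first two coordinates of $Z$ control the lengths of the $s_l$, so $\big|\,|w|-\theta|w'|\,\big|\le\Delta$.

\emph{Entries.} Fix $(i,j)$ in the support. List all the blocks by writing $w=h\,w_1\cdots w_K\,g_r$, so that $w_1=g_0$ and $K\le\eps|w|$. Write $w_k=f_ke_k$ as in the definition of a settled loop. Applying \eqref{E:trop} at $2K+1$ cuts gives indices $i_0,j_1,i_1,\dots,j_K,i_K$ with
\[
P(w)_{ij}\le P(h)_{i,i_0}+\sum_{k=1}^K\big(P(f_k)_{i_{k-1},j_k}+P(e_k)_{j_k,i_k}\big)+P(g_r)_{i_K,j}+2K+1,
\]
all terms being finite. Put $R_0=\{i_0\}$ and $R_k=\{j_k\}\cdot e_k$. For $k\ge1$ the set $R_k$ is stable, contains $i_k$, and is included in $R_{k-1}\cdot w_k$. In particular $R_1\supseteq R_2\supseteq\dots\supseteq R_K$.

Every element of $R_k$ is reached from $j_k$ through a non-negative entry of $P(e_k)$. Hence $P(f_k)_{i_{k-1},j_k}\le z_{R_{k-1},R_k}(w_k)$. Also $P(e_k)_{j_k,i_k}\le\eps|w_k|$. Therefore
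\begin{equation}\label{E:chain}
P(w)_{ij}\le z_{\{i\},R_0}(h)+\sum_{k=1}^Kz_{R_{k-1},R_k}(w_k)+z_{R_K,\{j\}}(g_r)+3\eps|w|+1 .
\end{equation}

Group the terms of \eqref{E:chain} according to the pieces $h$, $g_l$, $s_l$. Let $R$ and $R'$ be the sets at the two ends of a piece.
\begin{itemize}
\item A piece $h$ or $g_l$ contributes a single term. It is at most $\theta z_{R,R'}$ of the original, plus the error of the copy.
\item A piece $s_l$ with $R=R'$ contributes one coordinate of the left-hand side of \eqref{E:approach}. This is at most $\theta z_{R,R}(s_l')$ plus the error term there.
\item A piece $s_l$ with $R\ne R'$ contributes at most $\ell\le\theta z_{R,R'}(s_l')+\ell$. Here $z_{R,R'}(s_l')$ is defined because $R'\subseteq R=R\cdot s_l'$. As the sets decrease, there are at most $n-1$ such pieces.
\end{itemize}
By \eqref{E:super}, the terms $z_{R,R'}$ of the originals add up to at most $z_{\{i\},\{j\}}(w')=P(w')_{ij}$. Thus
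\[
P(w)_{ij}\le\theta P(w')_{ij}+\Delta+3\eps|w|+1+(n-1)\ell ,
\]
and this error is bounded by \eqref{E:goal}.
\end{proof}

\section{Solving the Games}\label{S:solve}

\subsection{Entropy Games and IRU-Sets}

\begin{theorem}\label{T:P}
Consider an EG with binary weights, or an MMG over non-negative IRU-sets whose row sets are finite lists of rational rows or polytopes given by rational inequalities. In deterministic polynomial time one can compute:
\begin{itemize}
\item positional (for the MMG, constant) strategies of both players that are optimal from every initial state, and also in the game with no prescribed state;
\item the values $V_i$ from all states $i$, and the value $V=\max_iV_i$, as exact algebraic numbers.
\end{itemize}
In particular, deciding whether any of these values is less than, equal to, or greater than a given rational $\alpha$ is in $\mathsf P$.
\end{theorem}

\begin{proof}
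Replace polytopes by their vertex sets. Take $A_0,E_0$ from Theorem~\ref{T:saddle}, and put $V_i=\gamma_i(A_0E_0)$. This is the largest real root of the characteristic polynomial of a known submatrix, so it can be isolated and compared with $\alpha$ in polynomial time. By Section~\ref{S:games}, it suffices to show that $A_0$ and $E_0$ guarantee $V_i$ from state $i$ against all sequences from $\conv(\setE)$ and $\conv(\setA)$, respectively.

\emph{Adam plays $A_0$.} Form the bipartite graph whose edges are the non-zero entries of $A_0$ and of all Eve's rows. Restrict all matrices to the states reachable from $i$ in this graph, which changes no payoff from $i$. By \eqref{E:JSR} for the IRU-set $\setE A_0$, the payoff is at most $\rho(EA_0)=\rho(A_0E)$ for some $E\in\setE$.

If this radius is positive, it is attained on a strongly connected component $S$ of the bipartite graph of $A_0$ and $E$. Take a shortest path from $i$ to $S$ in the larger graph. At Eve's states on this path outside $S$, replace the rows of $E$ by rows that contain the edges of the path. The resulting $E'\in\setE$ leaves $S$ intact and makes it reachable from $i$. Hence $\rho(A_0E)\le\gamma_i(A_0E')\le V_i$ by \eqref{E:saddle}.

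\emph{Eve plays $E_0$.} We may assume $V_i>0$. Let $0<\beta<V_i$, and define
\[
s_j=\inf_{A_1,A_2,\ldots\in\conv(\setA)}\ \sum_{k\ge0}\beta^{-k}(A_1E_0\cdots A_kE_0\1)_j\ \in[1,\infty].
\]
With the convention $0\cdot\infty=0$, choose $A\in\setA$ so that each of its rows $a$ minimizes $aE_0s$ over its row set. Separating the first turn gives $s\ge\1+\beta^{-1}AE_0s$. By iteration, $s\ge\sum_k\beta^{-k}(AE_0)^k\1$. Since $\gamma_i(AE_0)\ge V_i>\beta$, we get $s_i=\infty$. So the series diverges for every sequence of Adam, and the payoff from $i$ is at least $\beta$. Letting $\beta\to V_i$ completes the proof.
\end{proof}

\subsection{Arbitrary Non-Negative Matrices}

For finite sets $\setA,\setE$ of non-negative matrices, let $b$ be the largest of $2$, $n$ and the ratios $\|AE\|/a$, where $a$ is the least non-zero entry among the products $AE$. We leave aside the trivial game in which all these products vanish.

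\begin{theorem}\label{T:comp}
There is a computable function $c$ such that the value $V$ of every MMG with finite sets of non-negative matrices satisfies
\[
V\le\big(V^{(k)}\big)^{1/k}\le b^{\eps}\,V\qquad\text{whenever }0<\eps\le1\text{ and }k\ge\exp\big(c(n)\,\eps^{-n^2-1}\big).
\]
Consequently, for rational matrices and rational $\eta>0$, one can compute $V$ within a factor $1+\eta$, together with a finite-memory strategy of Adam that guarantees at most $(1+\eta)V$.
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{L:value}. Dividing Adam's matrices by $a$ puts us in the setting of Section~\ref{S:shrink}. Each $V^{(k)}$ is then either $0$ or in $[1,b^k]$.

If $V=0$, then some $V^{(k)}$ is $0$. So Adam can force the set $\{1,\dots,n\}\cdot w$ to become empty. This is a reachability game on $2^n$ sets, hence he wins it within $2^n$ turns, and $V^{(k)}=0$ for all $k\ge2^n$.

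If $V>0$, choose $T$ such that $\mu=\frac1T\log_bV^{(T)}\le\log_bV+\eps$. We have $0\le\mu\le1$. Let $\sigma$ repeat an optimal strategy for horizon $T$. Every word $w'$ compatible with $\sigma$ has $P(w')_{ij}\le\mu|w'|+T$. Apply Theorem~\ref{T:shrink} with $U=Q$, $\theta=1/T$ and any $q$, and write $C=C_Q(\eps)$. A word $w$ of length $k$ compatible with $\sigma'$ satisfies
\[
P(w)_{ij}\le\mu\theta|w'|+1+\eps k+C\le\mu k+2(\eps k+C)+1 .
\]
Summing the $n^2\le b^2$ entries of $M(w)$ gives
\[
\log_bV^{(k)}\le k\log_bV+3\eps k+2C+3,
\]
in which the unknown $T$ no longer appears. For $k\ge(2C+3)/\eps$ we obtain $(V^{(k)})^{1/k}\le b^{4\eps}V$, and it remains to replace $\eps$ by $\eps/4$.

Finally, $V^{(k)}$ and an optimal strategy for horizon $k$ are computed by backward induction. Repeating this strategy guarantees $(V^{(k)})^{1/k}$.
\end{proof}

When Eve owns only the identity matrix, this gives a computable rate of convergence for the joint spectral subradius of any finite set of non-negative matrices.

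\subsection{Complexity Issues}

By the undecidability results of \cite{ACDDHK}, Theorem~\ref{T:comp} extends neither to exact comparison nor to matrices with signs. Two simple reductions complete the picture. They show that the class $\mathsf P$ in Theorem~\ref{T:P} is the right one, and that no polynomial-time algorithm exists in the setting of Theorem~\ref{T:comp}.

\begin{theorem}\label{T:hard}
The problem $V<\alpha$ for EGs is $\mathsf P$-complete, even without weights. For MMGs with finite sets of $0/1$ matrices, distinguishing $V=0$ from $V\ge1$ is $\mathsf{EXPTIME}$-hard.
\end{theorem}

\begin{proof}
Evaluating a layered alternating monotone circuit is $\mathsf P$-complete~\cite{GHR}. Give the AND gates to Despot and the OR gates to Tribune, with one action leading to each argument of a gate. After padding, the output gate and the inputs belong to Despot. Add two states of Tribune that lead to the output gate. A true input has a single action leading to both of them, and a false input has a single action leading to one of them. If a round trip takes $d$ turns, then $V=2^{1/d}$ when the circuit is true, and $V=1$ otherwise. The threshold $\alpha=1+1/(2d)$ separates these cases.

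It is $\mathsf{EXPTIME}$-hard to decide whether the first player can surely reach a target in a game of imperfect information~\cite{CDHR}. We may assume that the initial state $q_0$ is not a target. Give Adam the adjacency matrices of the actions, with the columns of target states set to zero, and a reset matrix sending every state to $q_0$. Give Eve the diagonal indicator matrices of the observations.

By K\H{o}nig's lemma, the first player wins if and only if Adam can force $\{q_0\}\cdot w=\emptyset$ without resets. Resets do not help from $\{q_0\}$, since they return to that position. By monotonicity and one reset, Adam can force the empty set from $\{q_0\}$ if and only if he can force it from the set of all states. In that case $V=0$. Otherwise all $V^{(k)}\ge1$, and so $V\ge1$.
\end{proof}

\section{Conclusions}\label{S:concl}

For finite sets of rational matrices, the two hypotheses of the theorem of Asarin et al.\ play different roles. Non-negativity makes the value computable to any precision. Independence of rows then makes the game exactly solvable in polynomial time.

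Two questions remain open. We have not obtained a strongly polynomial algorithm for EGs: the number of arithmetic operations in Theorem~\ref{T:P} depends on the lengths of the weights. We also do not know the true rate of convergence in Theorem~\ref{T:comp}. Our horizon is exponential in a power of $1/\eps$ only because of Lemma~\ref{L:block}, and a horizon polynomial in $1/\eps$, for fixed $n$, may well suffice.

\begin{thebibliography}{99}

\bibitem{AGGG} M.~Akian, S.~Gaubert, J.~Grand-Cl\'ement, and J.~Guillaud. The operator approach to entropy games. \emph{Theory Comput. Syst.}, 63, 2019. arXiv:1904.05151.

\bibitem{AGM} M.~Akian, S.~Gaubert, and L.~Marchesini. The competitive spectral radius of families of nonexpansive mappings. arXiv:2410.21097, 2024.

\bibitem{AGMM} M.~Akian, S.~Gaubert, L.~Marchesini, and I.~Morris. Continuity and approximability of competitive spectral radii. arXiv:2505.22468, 2025.

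\bibitem{AGKS} X.~Allamigeon, S.~Gaubert, R.~D. Katz, and M.~Skomra. Universal complexity bounds based on value iteration for stochastic mean payoff games and entropy games. In \emph{Proc. ICALP}, 2022. Full version: arXiv:2206.09044.

\bibitem{ACDDHK} E.~Asarin, J.~Cervelle, A.~Degorre, C.~Dima, F.~Horn, and V.~Kozyakin. Entropy games and matrix multiplication games. In \emph{Proc. STACS}, 2016. arXiv:1506.04885.

\bibitem{Blackwell} D.~Blackwell. An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.}, 6:1--8, 1956.

\bibitem{CDHR} K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin. Algorithms for omega-regular games with imperfect information. \emph{Log. Methods Comput. Sci.}, 3(3), 2007.

\bibitem{CLY} X.~Chen, Y.~Li, and M.~Yannakakis. Computing a fixed point of contraction maps in polynomial queries. In \emph{Proc. STOC}, 2024.

\bibitem{Col} T.~Colcombet. A combinatorial theorem for trees. In \emph{Proc. ICALP}, 2007.

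\bibitem{CD} T.~Colcombet and L.~Daviaud. Approximate comparison of distance automata. In \emph{Proc. STACS}, 2013.

\bibitem{Fearnley} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

\bibitem{GHR} R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo. \emph{Limits to Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.

\bibitem{HJ} R.~A. Horn and C.~R. Johnson. \emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

\bibitem{NP} Yu.~Nesterov and V.~Yu. Protasov. Optimizing the spectral radius. \emph{SIAM J. Matrix Anal. Appl.}, 34(3):999--1013, 2013.

\bibitem{OpenAI} OpenAI. Manuscript on strongly polynomial linear programming, Section~6, 2026. Cited through \cite{Fearnley}.

\bibitem{Rump} S.~M. Rump. Polynomial minimum root separation. \emph{Math. Comp.}, 33:327--336, 1979.

\end{thebibliography}

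\appendix
\section{Proofs}

\subsection*{Proof of Lemma~\ref{L:fix}}

Let $y^*$ be the fixed point of $f$. Put $N=\lceil50R/(\kappa\eta)\rceil$ and $\mu=R/N\le\kappa\eta/50$. Some $h\in\{1,\dots,N\}^n$ with even coordinates satisfies $\|\mu h-y^*\|_\infty\le2\mu$.

Run the algorithm of Theorem~\ref{T:hidden}. On a query $x$, put $y=\mu x$ and compute $\tilde f$ with $\|\tilde f-f(y)\|_\infty\le\mu$. If $\|\tilde f-y\|_\infty\le\eta/2$, stop and return $y$, which is a valid output. Otherwise answer with the signs of $\tilde f-y$, taking $+$ for a zero.

In the second case $\|f(y)-y\|_\infty\ge\eta/4$, so $D=\|y-y^*\|_\infty\ge\eta/8$, and $\kappa D>5\mu$. For every $i$ that attains $\|x-h\|_\infty$,
\[
|\tilde f_i-\mu h_i|\le(1-\kappa)D+3\mu<D-2\mu\le|y_i-\mu h_i| .
\]
Thus $\tilde f_i-y_i$ has the sign of $h_i-x_i$. All our answers therefore agree with a valid oracle for $h$. If we never stop early, the algorithm finds $h$, and $\|f(\mu h)-\mu h\|_\infty\le4\mu\le\eta$.\qed

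\subsection*{Proof of Lemma~\ref{L:value}}

Let $V$ denote the infimum. The norm is submultiplicative, so Adam guarantees $(V^{(k)})^{1/k}$ by repeating an optimal strategy for horizon $k$.

Let $0<\alpha<V$. Suppose Adam could force $\|A_1E_1\cdots A_kE_k\|\le\alpha^k$ at some turn $k\ge1$. By K\H{o}nig's lemma he could do so within a bounded number of turns. Restarting after each success would give $V^{(k)}=O(\alpha^k)$, contradicting $\alpha<V$. Reachability games are determined, so Eve can keep the norm above $\alpha^k$ at all turns.\qed

\subsection*{Proof of Lemma~\ref{L:local}}

Let $S$ be the set of indices reachable from $i$.

(i) If $B_{jl}>0$, then $2^{-\omega}x_l\le(Bx)_j\le2^{\omega+1}x_j$, so $y_l\le y_j+H$. Hence $y_j+1\le y_i+nH$ for all $j\in S$. Apply \eqref{E:CW} to the restriction of $B$ to $S$.

(ii) One of the $n$ intervals $[y_i-(t+1)H,\ y_i-tH)$, for $t=0,\dots,n-1$, contains no coordinate of $y$. Fix such a $t$, and let $S'=\{j\in S: y_j\ge y_i-tH\}$, which contains $i$. For $j\in S'$ and $l\in S\setminus S'$ we have $x_l\le2^{-H}x_j$. So for $j\in S'$,
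\[
\sum_{l\in S'}B_{jl}x_l\ge(Bx)_j-2^{\omega-H}x_j\ge\big(2^{\delta(y_i-nH)}-2^{\omega-H}\big)x_j .
\]
Apply \eqref{E:CW} to the restriction of $B$ to $S'$, whose spectral radius is at most $\gamma_i(B)$.\qed

\subsection*{Proof of Lemma~\ref{L:eval}}

We use floating-point numbers whose exponents are written in binary. Powers $2^{y_j}$, and their linear combinations with non-negative rational coefficients, can be computed in this form to any relative precision in polynomial time. Zeros are recognized exactly.

We first show how to optimize $au$ over a row set, up to a small relative error, for a floating-point vector $u\ge0$. Fix an integer $G>2\omega$. Sort the positive coordinates of $u$, and cut the list into groups wherever the ratio of two neighbors exceeds $2^G$. Multiply each group by a power of two, so that the ratios at the cuts fall in $(2^G,2^{G+1}]$ and the largest coordinate falls in $[1,2)$. The resulting vector $\tilde u$ has polynomial size in ordinary notation, so we can ask for an optimal row for it.

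The \emph{leading group} of a row is the highest group that its support meets. A row that meets no group has product zero with both vectors. For both $u$ and $\tilde u$, a row with a higher leading group has a larger product. For both, the lower groups contribute at most $\xi=2^{2\omega-G}$ times as much as the leading one. Hence the optimal rows for $u$ and for $\tilde u$ have the same leading group. The two vectors are proportional on this group, so the row obtained is optimal for $u$ within a factor $(1+\xi)^2$. A polynomially large $G$ gives any required precision.

Apply this procedure to Eve's row sets with an approximation of $x$, and then to Adam's row sets with an approximation of $E_0x$. We obtain $E_0$ and $A_0$ with
\[
Ex\le2^{\eta/2}E_0x,\qquad A_0E_0x\le2^{\eta/2}AE_0x\qquad\text{for all }A,E.
\]
The first inequality gives $F(x)\le2^{\eta/2}AE_0x$ for all $A$. The second gives $A_0E_0x\le2^{\eta/2}F(x)$, and hence $A_0Ex\le2^\eta F(x)$ for all $E$. Finally, $\log(A_0E_0x+x)$ is within $\eta/2$ of $\log(F(x)+x)$, and it can be computed up to $\eta/2$.\qed

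\subsection*{Proof of Lemma~\ref{L:aut}}

View supports as Boolean matrices acting on sets from the right. The \emph{image} of a Boolean matrix $\beta$ is the family of all sets $R\beta$. Its \emph{rank} is the size of this family, which lies between $1$ and $2^n$.

A state is a tuple $(\beta_0,\dots,\beta_{2^n})$ of Boolean $(n\times n)$-matrices. On a letter with support $\gamma$, the register $\beta_r$ is reset to $\gamma$ if its rank is at most $r$, and becomes $\beta_r\gamma$ otherwise. The \emph{level} of a state is the least $r$ such that $\beta_r$ has rank at most $r$. It exists and is at least $1$.

Let $v=(\beta_0,\dots,\beta_{2^n})$ be a state of $U$ of least level $r$. Let $\Lambda$ be the image of $\beta_{r-1}$, so that $|\Lambda|\ge r$. Consider a non-empty $U$-word from $v$ to $v$, with support $\beta$.

Register $r-1$ is never reset along this word, so $\beta_{r-1}\beta=\beta_{r-1}$. Thus $\beta$ fixes every member of $\Lambda$, and its image contains $\Lambda$. Register $r$ is reset by the first letter, so its final value $\beta_r$ is the support of a suffix of the word. Hence the image of $\beta$ is contained in that of $\beta_r$, and has at most $r$ members. The image of $\beta$ is therefore exactly $\Lambda$.

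For $u,w$ as in the lemma, it follows that $R\cdot u\in\Lambda$, and that $w$ fixes this set.\qed

\subsection*{Proof of Lemma~\ref{L:block}}

\emph{Step 1: paying for each visit to $v$.} Let $\nu(w)$ be the number of letters of $w$ read in state $v$. For any starting state, any factor $\theta'\in(0,1]$ and any given strategy, Adam can ensure that each $U$-word $w$ is a copy, with factor $\theta'$ and error
\begin{equation}\label{E:weak}
\eps|w|+(C_0+3)(\nu(w)+1),
\end{equation}
of a $U$-word compatible with the given strategy.

Indeed, $w$ consists of $\nu(w)$ letters read in $v$, alternating with $\nu(w)+1$ possibly empty $(U\setminus\{v\})$-words. Adam plays each of these parts using the residual after the originals of the previous parts. For the $(U\setminus\{v\})$-words he uses the induction hypothesis. In $v$ he follows the residual, and the resulting letter is a $(\theta',1)$-copy of itself. Rule (C1) gives \eqref{E:weak}.

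\emph{Step 2: partial blocks have few visits.} Let $1\le\tau<\tau'<|w|$ be two consecutive times at which a partial block $w$ is in $v$. Its prefix of length $\tau'$ is not settled, so $\tau<(1-\eps)\tau'$. Hence $\nu(w)\le2+\eps^{-1}\ln|w|$ for non-empty $w$. Put $t_0=\lceil(17C_0/\eps^2)^2\rceil$. Using $\ln t\le\sqrt t$, for $|w|\ge t_0$ we get
\begin{equation}\label{E:few}
(C_0+3)(\nu(w)+1)+1\le17C_0\eps^{-1}\sqrt{|w|}\le\eps|w| .
\end{equation}

\emph{Step 3: the strategy.} Put $t_j=5^jt_0$. We define $\sigma'$ as long as the play is a partial block; elsewhere it is arbitrary. Until time $t_0$, Adam follows $\sigma$, so the play is a $(1,0)$-copy of itself.

At time $t_j$, let $u_j$ be the word played so far. Let $\theta_j$ be the \emph{least} number in $[\theta,1]$ such that $u_j$ is a $(\theta_j,5\eps t_j)$-copy of some $U$-word $u_j'$ from $v$ compatible with $\sigma$. Until time $t_{j+1}$, Adam uses Step~1 with factor $\theta_j$ and the residual of $\sigma$ after $u_j'$. By \eqref{E:weak}, \eqref{E:few} and (C1), a partial block $w$ with $t_j\le|w|\le t_{j+1}$ is then a copy with factor $\theta_j$ and error
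\[
5\eps t_j+2\eps|w|\le7\eps|w| .
\]
In particular,
\begin{equation}\label{E:slack}
u_{j+1}\text{ is a }(\theta_j,3\eps t_{j+1})\text{-copy of a $U$-word compatible with }\sigma .
\end{equation}

The number $\theta_j$ is well defined. The set of admissible factors contains $1$ for $j=0$, and contains $\theta_{j-1}$ for $j\ge1$ by \eqref{E:slack}. It is closed, because only finitely many words are short enough to be originals. Moreover, \eqref{E:slack} and (C2) give
\begin{equation}\label{E:decay}
\theta_{j+1}\le\max\big(\theta,(1-\eps)\theta_j\big).
\end{equation}

\emph{Step 4: the factor reaches $\theta$ in bounded time.} Classify the words $u_j$ by their last state, their support, and the integer parts of the finite entries of $P(u_j)/(\eps t_j)$. There are at most $N=|Q|(\lfloor1/\eps\rfloor+2)^{n^2}$ classes. If the play reaches time $t_{N+1}$, then $u_i$ and $u_j$ are in the same class for some $1\le i<j\le N+1$.

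By \eqref{E:slack}, $u_j$ is a $(\theta_{j-1},3\eps t_j)$-copy of some $u'$. Multiply the defining inequalities by $t_i/t_j$, and use $P(u_i)\le(t_i/t_j)P(u_j)+\eps t_i$. This shows that $u_i$ is a $(\theta_{j-1}t_i/t_j,\,4\eps t_i)$-copy of the same $u'$. Its factor is smaller than $\theta_{j-1}\le\theta_i$. By the minimality of $\theta_i$, it must be smaller than $\theta$. Therefore
\[
\theta_N\le\theta_{j-1}<5^N\theta .
\]
Since $(1-\eps)^{2N/\eps}<5^{-N}$, inequality \eqref{E:decay} gives $\theta_k=\theta$ for all $k\ge J=N+\lceil2N/\eps\rceil$.

Take $C_1=t_J$. Then $C_1\ge C_0$, and $\ln C_1=J\ln5+\ln t_0$ has the stated bound. The last assertion of the lemma is immediate if $|w|\ge C_1$. Otherwise it follows from (C2), as $|w|+7\eps|w|\le2C_1$.\qed

\subsection*{Proof of Lemma~\ref{L:approach}}

The vector $Z(w)$ has at most $2^n+1\le4^n$ coordinates, so $\|\1\|_2\le2^n$ and $\|Z(w)\|_2\le2^n|w|$. By \eqref{E:super}, $Z(uw)\ge Z(u)+Z(w)$ for loops $u,w$. Write $y^+$ for the coordinatewise positive part of $y$.

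After the blocks $s=w_1\cdots w_K$, put $x=\sum_kZ(w_k)$. Among all loops $s'$ compatible with $\sigma$, Adam chooses one that minimizes
\[
D=\|p\|_2,\qquad\text{where }p=\big(x-\theta Z(s')\big)^+ .
\]
The minimum exists, because the empty loop is a candidate and $D\ge\theta|s'|-|s|$. He plays the next block by Lemma~\ref{L:block}, applied to the residual of $\sigma$ after $s'$. This gives the assertion about $g$. It remains to prove, by induction on $K$, that
\begin{equation}\label{E:D}
D\le2^n\Big(7\eps|s|+\sqrt{8C_1|s|}\Big).
\end{equation}
This implies \eqref{E:approach}, since $\sqrt{8C_1|s|}\le\eps|s|+2C_1/\eps$.

For $K=0$ we have $D=0$. Let $w$ be the next block, $w'$ its original, and $D'$ the next minimum. Put $\zeta=\theta_wZ(w')$. Then
\[
Z(w)\le\zeta+7\eps|w|\1,\qquad\|\zeta\|_2\le2^n\theta_w|w'|\le2^{n+1}|w| .
\]
The word $s'w'$ is a loop compatible with $\sigma$, and
\begin{equation}\label{E:next}
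x-\theta Z(s'w')\le p-\theta Z(w').
\end{equation}

If $|w|\ge C_1$, then $\theta_w=\theta$. By \eqref{E:next}, the candidate $s'w'$ shows that $D'\le D+2^n\cdot7\eps|w|$.

Suppose now that $|w|<C_1$. The minimality of $D$ and \eqref{E:next} give $\|p\|_2\le\|p-\theta Z(w')\|_2$, that is, $2\langle p,Z(w')\rangle\le\theta\|Z(w')\|_2^2$. As $\theta\le\theta_w$, this implies $2\langle p,\zeta\rangle\le\|\zeta\|_2^2$. Hence
\[
\|p+\zeta\|_2^2\le D^2+2\|\zeta\|_2^2\le D^2+4^n\cdot8C_1|w| .
\]
Since $x+Z(w)-\theta Z(s')\le p+\zeta+7\eps|w|\1$, the old candidate $s'$ shows that
\[
D'\le\sqrt{D^2+4^n\cdot8C_1|w|}+2^n\cdot7\eps|w| .
\]

In both cases \eqref{E:D} holds for $sw$. In the second we use the inequality $\sqrt{(a+\sqrt t)^2+t'}\le a+\sqrt{t+t'}$, valid for all $a,t,t'\ge0$.\qed

\end{document}
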